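\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Ke{\mathcal{K}_e}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\LC{\mathrm{LC}}
\def\VO{\widetilde{V}_{\omega}}

\begin{document}

\title{A Santal\'o inequality for every planar norm, Orlicz moments of log-concave functions, and a related Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ellipses inscribed in an origin-symmetric planar convex body $K$ define a measure on pairs of directions. For this measure we prove a sharp inequality of Santal\'o type in which $K$ is extremal. It is the Blaschke-Santal\'o inequality when $K$ is an ellipse, and it strengthens the logarithmic Minkowski inequality for every $K$. It leads to sharp Santal\'o inequalities for Orlicz moments of even log-concave functions, with weights depending on an arbitrary norm. For polygons, the masses of the new measure are characterized and shown to determine the polygon up to $\mathrm{SL}(2)$.
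\end{abstract}

\section{Introduction}

Denote by $\Ke^n$ the class of origin-symmetric convex bodies in $\R^n$, and by $\LC_n$ the class of upper semi-continuous log-concave functions with positive finite integral. Write $V(K)$, $h_K$, $K^\circ$ and $V_K$ for the volume, the support function, the polar body and the cone-volume measure of $K\in\Ke^n$. Two inequalities underlie much of the work on Minkowski problems in these classes. The first is the Blaschke-Santal\'o inequality
\begin{equation}\label{eq:BS}
V(L)V(L^\circ)\le V(B_2^n)^2,\qquad L\in\Ke^n.
\end{equation}
Its functional form \cite{AKM,Ball} enters the existence proofs for moment measures \cite{CK} and for dual curvature measures of log-concave functions \cite{HLXZ}. Fang, Ye, Zhang and Zhao \cite{FYZZ} extended that theory to the Orlicz moments $\VO(f)=\int f\omega\,dx$, and identified the absence of a Santal\'o inequality for such moments as a main obstacle. The second is the logarithmic Minkowski inequality
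\begin{equation}\label{eq:logM}
\int_{S^{n-1}}\log\frac{h_L}{h_K}\,dV_K\ge\frac{V(K)}{n}\log\frac{V(L)}{V(K)},\qquad K,L\in\Ke^n,
\end{equation}
which governs uniqueness. It was conjectured, and proved in the plane, by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Proofs in all dimensions appeared recently \cite{OpenAI,LSX}.

Both inequalities bound a power mean of $h_K/h_L$ with respect to $V_K$ by $(V(K)/V(L))^{1/n}$. In \eqref{eq:logM} the mean has order $0$ and $K$ is arbitrary. In \eqref{eq:BS} it has order $n$ and $K$ is a ball. Power means cannot combine these two strengths. No positive order is admissible when $K$ is a cube, and E.~Milman \cite{Mil} showed that order $n$ fails for every smooth, strongly convex $K$ other than an ellipsoid.

The purpose of this paper is to show that, in the plane, \eqref{eq:BS} and \eqref{eq:logM} are nevertheless consequences of one sharp inequality, valid for every $K$. The measure in that inequality lives on \emph{pairs} of directions.

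Let $\P=S^1/\{\pm1\}$. Even functions and even measures on $S^1$ are regarded as living on $\P$. Two pairs of points of $\P$ \emph{cross} if the four points are distinct and alternate along $\P$. For $K\in\Ke^2$, let $\cQ(K)$ be the set of positive semi-definite quadratic forms $Q$ with $Q\le h_K^2$. These are the squared support functions of the centered, possibly degenerate, ellipses contained in $K$.

Suppose first that $K$ is a polygon. Let $\pm a_1,\dots,\pm a_N$ be the vertices of $K^\circ$, and let $u_i\in\P$ be the direction of $a_i$. The set
\[
I_{ij}=\{Q(a_i,a_j):\ Q\in\cQ(K),\ Q(a_i)=Q(a_j)=1\}
\]
is a compact interval, possibly empty. It parametrizes the inscribed centered ellipses that touch the $i$th and the $j$th pair of sides. Define the \emph{contact weights} and the \emph{contact measure} of $K$ by
\begin{equation}\label{eq:def}
c_{ij}=\frac{2\,\mathrm{length}(I_{ij})}{|\det(a_i,a_j)|},\qquad
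C_K=\sum_{i<j}c_{ij}\,\frac{\delta_{(u_i,u_j)}+\delta_{(u_j,u_i)}}2 .
\end{equation}
When $K$ has curved parts, some mass moves to the diagonal of $\P\times\P$. To describe it, put for $K\in\Ke^2$ and $u\in S^1$
\[
D_K(u)=\max\{\det Q:\ Q\in\cQ(K),\ Q(u)=h_K(u)^2\},\qquad dA_K(u)=\frac{D_K(u)}{2h_K(u)^2}\,du .
\]
Thus $\pi\sqrt{D_K(u)}$ is the largest area of a centered ellipse in $K$ that touches the supporting line with normal $u$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $K\in\Ke^2$ there is a symmetric Borel measure $C_K$ on $\P\times\P$ such that
\begin{equation}\label{eq:main}
V(L)\int_{\P\times\P}\frac{h_K(u)h_K(v)}{h_L(u)h_L(v)}\,dC_K(u,v)\le V(K)^2\qquad\text{for all }L\in\Ke^2,
\end{equation}
and with the following properties.
\begin{enumerate}
\item[(i)] Both marginals of $C_K$ equal $V_K$. In particular, equality holds in \eqref{eq:main} for dilates of $K$.
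\item[(ii)] No two pairs in the support of $C_K$ cross. For each pair $(u,v)$ in the support, some $Q\in\cQ(K)$ agrees with $h_K^2$ at $u$ and at $v$.
\item[(iii)] $C_K$ dominates the image of $A_K$ under $u\mapsto(u,u)$.
\end{enumerate}
If $K$ is a polygon, one may take the measure \eqref{eq:def}. Equality then holds in \eqref{eq:main} if and only if $K$ and $L$ are dilates, or are parallelograms with parallel sides.
\end{theorem}

Jensen's inequality and (i) turn \eqref{eq:main} into \eqref{eq:logM}. If $K$ is an ellipse, then $A_K=V_K$, so $C_K$ is carried by the diagonal and \eqref{eq:main} is \eqref{eq:BS}. Applying Jensen's inequality only to the mass not accounted for by (iii) gives a statement in which $C_K$ does not appear.

\begin{corollary}\label{cor:explicit}
Let $K,L\in\Ke^2$. Then $V_K-A_K$ is a nonnegative measure. If $M$ is its total mass, then
\[
\int_{L^\circ}D_K\Big(\frac y{|y|}\Big)\,dy
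+M\exp\Big(\frac2M\int_{S^1}\log\frac{h_K}{h_L}\,d(V_K-A_K)\Big)\le\frac{V(K)^2}{V(L)},
\]
where the second term is omitted if $M=0$. Equality holds when $L$ is a dilate of $K$.
\end{corollary}

The first term is a weighted volume of the polar body, and the second is the expression in \eqref{eq:logM} for the remaining part of $V_K$. Remark \ref{rem:sector} gives a concrete example.

Theorem \ref{thm:main} has a counterpart for Orlicz moments. Fix $K\in\Ke^2$, with norm $\|\cdot\|_K$, and a measure $C_K$ as in the theorem. Let $\varpi:(0,\infty)\to(0,\infty)$ be nonincreasing, with $t\mapsto\log\varpi(e^t)$ concave and $\int_0^1\varpi(r)r\,dr<\infty$. Set $\omega(x)=\varpi(\|x\|_K)$. Examples are $\|x\|_K^{q-2}$ for $0<q\le2$, and $e^{-\|x\|_K^2/2}$. For even $f=e^{-\phi}\in\LC_2$, with $\phi^*$ the Legendre transform of $\phi$, define
\begin{gather*}
\Phi(u,v,\tau,r)=(1-\tau)\,\phi^*\Big(\frac{ru}{h_K(u)}\Big)+\tau\,\phi^*\Big(\frac{rv}{h_K(v)}\Big),\\
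\VO^{\,\circ}(f)=\int_{\P\times\P}\int_0^1\int_0^\infty e^{-\Phi(u,v,\tau,r)}\,\varpi(r)\,2r\,dr\,d\tau\,dC_K(u,v).
\end{gather*}
When $K$ is the unit disc, $\VO^{\,\circ}(f)=\VO(e^{-\phi^*})$.

\begin{theorem}\label{thm:functional}
For $K$ and $\omega$ as above and every even $f\in\LC_2$,
\[
\VO(f)\,\VO^{\,\circ}(f)\le\VO\big(e^{-\|\cdot\|_K^2/2}\big)^2 .
\]
Equality holds for positive multiples of $e^{-\|\cdot\|_K^2/2}$.
\end{theorem}

Weighted Santal\'o inequalities with a prescribed maximizer were studied by Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR}. There the dual term is an integral of $e^{-\phi^*}$ itself, and the maximizer is subject to restrictions. In Theorem \ref{thm:functional} the norm is arbitrary.

In the last section we ask which weights occur in \eqref{eq:def}. Label the vertices of $K^\circ$ counterclockwise as $a_1,\dots,a_N,-a_1,\dots,-a_N$.

\medskip
\noindent\textbf{The Minkowski problem for contact weights.} \emph{Given numbers $c_{ij}\ge0$, $1\le i<j\le N$, when are they the contact weights of an origin-symmetric polygon with $2N$ sides, and to what extent is the polygon determined?}
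\medskip

In contrast with the classical problem, the normals are among the unknowns. Only their cyclic order is given.

\begin{theorem}\label{thm:minkowski}
Let $N\ge2$. A solution exists if and only if $c_{12},c_{23},\dots,c_{N-1,N}$ and $c_{1N}$ are positive, and $c_{ij}c_{pq}=0$ whenever $i<p<j<q$. The labelled polygon is unique up to $\mathrm{SL}(2)$.
\end{theorem}

The closest earlier result that we know is due to Burago and Ivanov \cite{BI}. The key inequality in their proof that planes in normed spaces minimize area amounts to \eqref{eq:main} for the measure of mass $V(K)$ proportional to $|\det(u,v)|\,dS_K(u)\,dS_K(v)$, where $S_K$ is the surface area measure. That measure satisfies (i), so it also yields \eqref{eq:logM}. However, it gives no mass to the diagonal, and for the disc it yields an inequality weaker than \eqref{eq:BS}. What is new in Theorem \ref{thm:main} is that the mass can be placed on non-crossing pairs, with the diagonal part (iii).

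The proof uses neither \eqref{eq:BS} nor \eqref{eq:logM}. The inscribed ellipses of a polygon are organized by a tree. We consider the convex set of all assignments of angles to this tree. Each assignment gives an upper bound for $V(L)$, and a concavity property shows that a well-chosen one gives \eqref{eq:main}. The tree and the weights \eqref{eq:def} are relatives of Penner's convex hull construction and simplicial coordinates \cite{Pen}. Maximizing a concave function over angle assignments, as we do for Theorem \ref{thm:minkowski}, is an idea we take from Rivin \cite{Riv}. For the disc, the argument is a discrete version of the known derivation of \eqref{eq:BS} from Wirtinger's inequality by a change of angle; compare \cite{BL}. The passage from bodies to functions follows Ball \cite{Ball}; see also \cite{FM}.

We stress that all our results are planar. We have no analogue of \eqref{eq:main} for $n\ge3$. For bodies other than polygons, we claim neither that $C_K$ is unique nor a description of all equality cases.

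\section{Preliminaries}

For background on convex bodies we refer to \cite{Sch}. Recall that $dV_K=\frac12h_K\,dS_K$ in the plane, that this measure has mass $V(K)$, and that it depends weakly continuously on $K$ in the Hausdorff metric. By Aleksandrov's theorem, $h_K$ has a second-order Taylor expansion at almost every $u\in S^1$.

We use the same letter for a quadratic form $Q(x)$ and its bilinear form $Q(x,y)$. A positive definite $Q$ is a Euclidean structure on $\R^2$. If $Q(a)=Q(b)=1$ and $\det(a,b)>0$, the $Q$-angle $\theta\in(0,\pi)$ from $a$ to $b$ satisfies
\begin{equation}\label{eq:angle}
\cos\theta=Q(a,b),\qquad \sin\theta=\sqrt{\det Q}\,\det(a,b).
\end{equation}

If $f=e^{-\phi}\in\LC_2$, the sublevel sets of $\phi$ are compact and convex. The Legendre transform is $\phi^*(y)=\sup_x\{\langle x,y\rangle-\phi(x)\}$. We will use the Pr\'ekopa-Leindler inequality on the line: if $F,G,H\ge0$ are measurable and $F(s)G(t)\le H(\frac{s+t}2)^2$ for all $s,t\in\R$, then $\int F\int G\le(\int H)^2$.

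The concavity mentioned in the introduction comes from the following fact.

\begin{lemma}\label{lem:concave}
Let $m(\alpha,\beta)=\cos\alpha-\cos\beta$ on the triangle $0\le\alpha\le\beta\le\pi$. Then $\sqrt m$ is concave, and it is strictly concave where $\alpha<\beta$. For any two points of the triangle,
\begin{equation}\label{eq:tangent}
2\sqrt{m(\alpha,\beta)\,m(\tilde\alpha,\tilde\beta)}\le 2m(\alpha,\beta)+(\tilde\beta-\beta)\sin\beta-(\tilde\alpha-\alpha)\sin\alpha .
\end{equation}
If $\alpha<\beta$ and $\tilde\alpha<\tilde\beta$, equality holds only when the two points coincide.
\end{lemma}

\begin{proof}
We have $m=2\sin\frac{\beta+\alpha}2\sin\frac{\beta-\alpha}2$. The sine is nonnegative and strictly concave on $[0,\pi]$. The geometric mean is concave, and it is strictly increasing in each variable when both are positive. This gives the concavity statements. If $\alpha<\beta$, then \eqref{eq:tangent} is the tangent plane inequality for $\sqrt m$ at $(\alpha,\beta)$, multiplied by $2\sqrt{m(\alpha,\beta)}$. If $\alpha=\beta$, it reads $0\le(\tilde\beta-\tilde\alpha)\sin\alpha$.
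\end{proof}

\section{The contact measure of a polygon}\label{sec:polygon}

Throughout this section $K\in\Ke^2$ is a polygon, and $a_1,\dots,a_N,-a_1,\dots,-a_N$ are the vertices of $K^\circ$ in counterclockwise order. For $i<j$ put $\lambda_{ij}=\det(a_i,a_j)>0$. Then
\begin{equation}\label{eq:linear}
\lambda_{kj}a_i-\lambda_{ij}a_k+\lambda_{ik}a_j=0\qquad\text{for } i<k<j.
\end{equation}

A \emph{tree} $\cT$ is a family of pairs obtained as follows. Start from the \emph{root} $(1,N)$. Whenever $e=(i,j)$ has been obtained and $j>i+1$, choose $i<k<j$ and add the two \emph{children} $e'=(i,k)$ and $e''=(k,j)$. Such a pair $e$ is called \emph{inner}, and the pairs $(i,i+1)$ are the \emph{leaves}. We keep the notation $i,k,j,e',e''$ for an inner pair $e$. A tree is the same thing as the set of sides and diagonals of a triangulation of a convex polygon with vertices $1,\dots,N$, and inner pairs correspond to the triangles $ikj$.

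\begin{definition}
An \emph{angle structure} on $\cT$ is a family of numbers $0\le\alpha_e\le\beta_e\le\pi$, $e\in\cT$, such that $\beta_e=\pi$ at the root, $\alpha_e=0$ at each leaf, and $\alpha_e=\beta_{e'}+\beta_{e''}$ for each inner $e$. We write $m_e=\cos\alpha_e-\cos\beta_e$.

The angle structure is \emph{adapted} to $K$ if for each inner $e$ there is a positive definite $Q_e\in\cQ(K)$ for which $a_i,a_k,a_j$ are unit vectors, the $Q_e$-angle from $a_i$ to $a_k$ is $\beta_{e'}$, and the $Q_e$-angle from $a_k$ to $a_j$ is $\beta_{e''}$.
\end{definition}

For an adapted structure, \eqref{eq:angle} gives
\begin{equation}\label{eq:sines}
\frac{\sin\alpha_e}{\lambda_e}=\frac{\sin\beta_{e'}}{\lambda_{e'}}=\frac{\sin\beta_{e''}}{\lambda_{e''}}=\sqrt{\det Q_e}>0 .
\end{equation}
In particular, $m_e>0$ at the root and at every leaf.

\begin{lemma}\label{lem:tree}
There is a tree $\cT$ with an angle structure adapted to $K$. For any such tree and structure,
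\begin{equation}\label{eq:weights}
c_e=\frac{2m_e}{\lambda_e}\quad\text{for }e\in\cT,\qquad c_e=0\quad\text{for }e\notin\cT.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i<j$. For $t\in[-1,1]$ let $Q^t$ be the form with $Q^t(a_i)=Q^t(a_j)=1$ and $Q^t(a_i,a_j)=t$. Then $t\in I_{ij}$ if and only if $Q^t(a_p)\le1$ for all $p$. If $p\ne i,j$ and $a_p=xa_i+ya_j$, then
\[
Q^t(a_p)=x^2+y^2+2txy .
\]
This is strictly increasing in $t$ if $i<p<j$, and strictly decreasing otherwise. For $i<p<j$ we have $x+y>1$, because $a_p$ is a vertex of $K^\circ$; hence $Q^1(a_p)>1$. If moreover $(i,j)=(1,N)$, then $|x-y|<1$, because $a_1$ and $a_N$ are vertices; hence $Q^{-1}(a_p)<1$. Finally, the forms $\langle z,\cdot\rangle^2$ with $z$ a vertex of $K$ show that $1\in I_{i,i+1}$ and $-1\in I_{1N}$.

We build $\cT$ from the root, where we set $\beta=\pi$. Suppose that $e=(i,j)$ and $\beta_e$ have been chosen with $\cos\beta_e\in I_e$. Define $\alpha_e\le\beta_e$ by $\cos\alpha_e=\max I_e$. If $j=i+1$, then $\alpha_e=0$. Otherwise $\alpha_e>0$, and by maximality $Q_e=Q^{\cos\alpha_e}$ satisfies $Q_e(a_k)=1$ for some $i<k<j$. Also $\alpha_e<\pi$. At the root this follows from $Q^{-1}(a_k)<1$, and elsewhere from $\beta_e<\pi$. So $Q_e$ is positive definite. Take $(i,k)$ and $(k,j)$ as the children of $e$, and let $\beta_{e'},\beta_{e''}\in(0,\pi)$ be the corresponding $Q_e$-angles. Their sum is $\alpha_e$ and their cosines lie in $I_{e'}$ and $I_{e''}$, so the construction continues.

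Now consider any adapted structure. For inner $e$, the form $Q_e$ shows that $\cos\alpha_e\in I_e$, and $Q_e(a_k)=1$ shows that this is the maximum of $I_e$. For $e$ other than the root, the form of the parent of $e$ shows in the same way that $\cos\beta_e=\min I_e$. Together with the endpoints $\pm1$ found above, this gives $I_e=[\cos\beta_e,\cos\alpha_e]$ for all $e\in\cT$.

A pair $(i,j)\notin\cT$ crosses some $(p,q)\in\cT$. Choose $Q\in\cQ(K)$ with $Q(a_p)=Q(a_q)=1$. If $I_{ij}$ had an interior point $t$, strict monotonicity would give $Q^t(a_p)<1$ and $Q^t(a_q)<1$. Then $Q^t-Q$ would be negative at $u_p,u_q$ and nonnegative at $u_i,u_j$. This is impossible, since the subset of $\P$ on which a quadratic form is negative is connected.
\end{proof}

For the rest of the section, fix $\cT$ and an adapted structure $(\alpha,\beta)$. An arbitrary angle structure on $\cT$ is written $(\tilde\alpha,\tilde\beta)$, with $\tilde m_e=\cos\tilde\alpha_e-\cos\tilde\beta_e$. The next lemma shows that each of them bounds the area of every body from above. Let $\xi(\theta)=(\cos\theta,\sin\theta)$.

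\begin{lemma}\label{lem:area}
Let $L\in\Ke^2$, $l_i=h_L(a_i)$, and $P_L=\{x:|\langle a_i,x\rangle|\le l_i\text{ for all }i\}$. For every angle structure on $\cT$,
\begin{equation}\label{eq:area}
\sum_{e=(i,j)\in\cT}\frac{2\,l_il_j\,\tilde m_e}{\lambda_e}
=V(P_L)+\sum_{e\text{ inner}}\frac{\big|\lambda_{kj}l_i\,\xi(-\tilde\beta_{e'})-\lambda_{ij}l_k\,\xi(0)+\lambda_{ik}l_j\,\xi(\tilde\beta_{e''})\big|^2}{\lambda_{ij}\lambda_{ik}\lambda_{kj}} .
\end{equation}
\end{lemma}

\begin{proof}
For an inner pair $e$ write $x=\lambda_{kj}l_i$, $y=\lambda_{ij}l_k$, $z=\lambda_{ik}l_j$ and $\Lambda=\lambda_{ij}\lambda_{ik}\lambda_{kj}$. By \eqref{eq:linear} and the sublinearity of $h_L$, we have $x-y+z\ge0$.

Start from the parallelogram cut out by the constraints with indices $1$ and $N$. Its area is $4l_1l_N/\lambda_{1N}$. Add the other constraints by descending through $\cT$. When the constraint $k$ is added, $a_i$ and $a_j$ are consecutive among the normals used so far, so the corresponding supporting lines of $L$ meet at a vertex of the current polygon. Each of these two lines contains a point of $L$, and that point satisfies the new constraint. Hence the new constraint removes exactly the triangle
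\[
\{w:\ \langle a_i,w\rangle\le l_i,\ \langle a_j,w\rangle\le l_j,\ \langle a_k,w\rangle>l_k\}
\]
and its reflection in the origin. In the coordinates $(\langle a_i,w\rangle,\langle a_j,w\rangle)$, this is a right triangle with legs $(x-y+z)/\lambda_{kj}$ and $(x-y+z)/\lambda_{ik}$. Therefore
\[
V(P_L)=\frac{4l_1l_N}{\lambda_{1N}}-\sum_{e\text{ inner}}\frac{(x-y+z)^2}{\Lambda}.
\]
On the left side of \eqref{eq:area}, write $\tilde m_e=(1-\cos\tilde\beta_e)-(1-\cos\tilde\alpha_e)$ and collect the terms by triangles. The root angle $\pi$ contributes $4l_1l_N/\lambda_{1N}$, and the inner pair $e$ contributes
\[
\frac{2xy(1-\cos\tilde\beta_{e'})+2yz(1-\cos\tilde\beta_{e''})-2xz\big(1-\cos(\tilde\beta_{e'}+\tilde\beta_{e''})\big)}{\Lambda}.
\]
The numerator equals $|x\xi(-\tilde\beta_{e'})-y\xi(0)+z\xi(\tilde\beta_{e''})|^2-(x-y+z)^2$, which proves \eqref{eq:area}.
\end{proof}

For the adapted structure, \eqref{eq:linear} written in a $Q_e$-orthonormal basis becomes
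\begin{equation}\label{eq:closed}
\lambda_{kj}\,\xi(-\beta_{e'})-\lambda_{ij}\,\xi(0)+\lambda_{ik}\,\xi(\beta_{e''})=0 .
\end{equation}

\begin{corollary}\label{cor:marginal}
Both marginals of the measure \eqref{eq:def} equal $V_K$.
\end{corollary}

\begin{proof}
Fix $p$, and let $K_s$ be obtained from $K$ by replacing the constraint $|\langle a_p,x\rangle|\le1$ with $|\langle a_p,x\rangle|\le1+s$. For small $|s|$, the body $L=K_s$ has $l_p=1+s$ and $l_i=1$ for $i\neq p$. Apply \eqref{eq:area} to the adapted structure. By \eqref{eq:closed}, the last sum is $O(s^2)$. Thus, by \eqref{eq:weights},
\[
\sum_e c_e+s\sum_{e\ni p}c_e=V(K_s)+O(s^2)=V(K)+2s\,V_K(\{u_p\})+O(s^2).
\]
Hence $\frac12\sum_{e\ni p}c_e=V_K(\{u_p\})$, as required.
\end{proof}

In particular $\sum_ec_e=V(K)$. Taking $L=K$ in Lemma \ref{lem:area} gives $\sum_e2\tilde m_e/\lambda_e\ge V(K)$. The main point of the proof is that this inequality is reversed when $\tilde m_e$ is replaced by its geometric mean with $m_e$.

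\begin{lemma}\label{lem:key}
For every angle structure on $\cT$,
\[
\sum_{e\in\cT}\frac{2\sqrt{m_e\tilde m_e}}{\lambda_e}\le V(K).
\]
If $\tilde m_e$ and $m_e$ vanish for the same pairs $e$, equality holds only for $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:tangent} by $\lambda_e$ and sum over $\cT$. This bounds the left side by
\[
V(K)+\sum_{e\in\cT}\Big(\frac{\sin\beta_e}{\lambda_e}(\tilde\beta_e-\beta_e)-\frac{\sin\alpha_e}{\lambda_e}(\tilde\alpha_e-\alpha_e)\Big).
\]
The $\beta$-term of the root and the $\alpha$-terms of the leaves vanish. By \eqref{eq:sines}, the remaining terms add up to
\[
\sum_{e\text{ inner}}\sqrt{\det Q_e}\,\big((\tilde\beta_{e'}-\beta_{e'})+(\tilde\beta_{e''}-\beta_{e''})-(\tilde\alpha_e-\alpha_e)\big)=0 .
\]
Suppose that equality holds and that $\tilde m_e$ and $m_e$ vanish together. Then $\tilde\beta_e-\tilde\alpha_e=\beta_e-\alpha_e$ for every $e$, by Lemma \ref{lem:concave} if $m_e>0$ and trivially if $m_e=0$. These differences determine an angle structure, by induction from the leaves.
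\end{proof}

It remains to see that the numbers $\tilde m_e$ can be prescribed up to a common factor.

\begin{lemma}\label{lem:solve}
Let $\mu_e\ge0$ for $e\in\cT$, with $\mu_{1N}>0$. There are $t>0$ and an angle structure on $\cT$ with $\tilde m_e=t\mu_e$ for all $e$.
\end{lemma}

\begin{proof}
For $s\ge0$ define, from the leaves upward,
\[
\tilde\alpha_e(s)=\min\{\pi,\ \tilde\beta_{e'}(s)+\tilde\beta_{e''}(s)\},\qquad
\tilde\beta_e(s)=\arccos\max\{-1,\ \cos\tilde\alpha_e(s)-s\mu_e\},
\]
with $\tilde\alpha_e(s)=0$ at the leaves. These functions are continuous, vanish at $s=0$, and are all bounded by $\tilde\beta_{1N}(s)$. Also $\tilde\beta_{1N}(s)=\pi$ for $s\ge2/\mu_{1N}$. Let $t>0$ be the first value of $s$ with $\tilde\beta_{1N}(s)=\pi$. For $s<t$ no truncation occurs, so $\cos\tilde\alpha_e-\cos\tilde\beta_e=s\mu_e$ for all $e$, and $\tilde\alpha_e=\tilde\beta_{e'}+\tilde\beta_{e''}$ for inner $e$. By continuity these identities hold at $s=t$.
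\end{proof}

\section{The Santal\'o inequalities for bodies and for log-concave functions}

We first prove Theorem \ref{thm:main} for polygons. The general case then follows by approximation.

\begin{proposition}\label{prop:polygon}
Theorem \ref{thm:main} holds when $K$ is a polygon and $C_K$ is given by \eqref{eq:def}.
\end{proposition}

\begin{proof}
Property (i) is Corollary \ref{cor:marginal}, and (ii) follows from \eqref{eq:def} and Lemma \ref{lem:tree}. An ellipse in $K$ through a vertex of $K$ is degenerate, so $A_K=0$ and (iii) is trivial.

Let $l_i=h_L(a_i)$. The integral in \eqref{eq:main} is
\[
W=\sum_{e=(i,j)\in\cT}\frac{2m_e}{\lambda_e\,l_il_j}.
\]
By Lemma \ref{lem:solve}, there are $t>0$ and an angle structure with $\tilde m_e=t\,m_e/(l_il_j)^2$ for all $e=(i,j)\in\cT$. For this structure, Lemmas \ref{lem:area} and \ref{lem:key} read
\[
V(L)\le V(P_L)\le tW\qquad\text{and}\qquad\sqrt t\,W\le V(K).
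\]
Therefore $V(L)\,W\le tW^2\le V(K)^2$.

Suppose that equality holds. Then $L=P_L$, and $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)$ by Lemma \ref{lem:key}. Moreover, all the squares in \eqref{eq:area} vanish. The three vectors in \eqref{eq:closed} span the plane, so they satisfy only one linear relation up to a factor. Hence $l_i=l_k=l_j$ for every inner pair. If $N\ge3$, all $l_i$ coincide and $L$ is a dilate of $K$. If $N=2$, then $L=P_L$ is a parallelogram with sides parallel to those of $K$. Conversely, dilates give equality by (i), and for $N=2$ inequality \eqref{eq:main} is just $V(L)\le V(P_L)$.
\end{proof}

Now let $K\in\Ke^2$ be arbitrary. For $\nu\ge2$, call the unit vectors $\xi(j\pi/\nu)$, $j\in\mathbb Z$, \emph{grid directions}. Let $K_\nu\supset K$ be the polygon bounded by the supporting lines of $K$ with these normals. Thus $K_\nu^\circ$ is the convex hull of the points $w/h_K(w)$, with $w$ a grid direction, and $K_\nu\to K$. Each $u\in S^1$ lies in a half-open arc $[w_0,w_1)$ between consecutive grid directions. Let $\rho_\nu(u)$ be $\nu/\pi$ times the contact weight of $K_\nu$ at the pair of normals $w_0,w_1$. We put $\rho_\nu(u)=0$ if one of them is not the normal of a side of $K_\nu$.

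\begin{lemma}\label{lem:diagonal}
For almost every $u\in S^1$, we have $\liminf_{\nu\to\infty}\rho_\nu(u)\ge D_K(u)/h_K(u)^2$.
\end{lemma}

\begin{proof}
Fix $u$ at which $h_K$ has a second-order Taylor expansion. We may assume $D_K(u)>0$. Let $v$ be $u$ rotated by $\pi/2$, and let $Q_u$ attain the maximum defining $D_K(u)$. For small $\eta>0$ the form $Q=Q_u-\eta\langle\cdot,v\rangle^2$ is positive definite. The function
\[
G(s)=h_K(u+sv)^2-Q(u+sv)
\]
satisfies $G(0)=0$ and $G(s)\ge\eta s^2$. Hence $G(s)=(b+\varepsilon(s))s^2$, where $b\ge\eta$ and $\varepsilon(s)\to0$ as $s\to0$.

Up to sign, the grid directions other than $\pm v$ are parallel to vectors $u+s_jv$. Here $s_j=\tan(t_0+j\pi/\nu)$ with $|t_0+j\pi/\nu|<\pi/2$ and $-\pi/\nu<t_0\le0$. The indices $0$ and $1$ correspond to $w_0$ and $w_1$. Every other node $s=s_j$ satisfies
\[
|s|\ge\pi/\nu\qquad\text{and}\qquad(s-s_0)(s-s_1)\ge s^2/2,
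\]
because $s_2\ge2s_1$ and $|s_{-1}|\ge2|s_0|$. Let $\ell_\nu$ be the affine function that agrees with $G$ at $s_0$ and $s_1$. As $\nu\to\infty$,
\[
\ell_\nu(s)=b\big((s_0+s_1)s-s_0s_1\big)+o(\nu^{-2})+o(\nu^{-1})\,s .
\]
At the other nodes, therefore, $G(s)-\ell_\nu(s)\ge(b/2-|\varepsilon(s)|-o(1))s^2$, with $o(1)$ independent of the node. Choose $s_*>0$ with $|\varepsilon|\le b/4$ on $[-s_*,s_*]$. For large $\nu$ we get $G\ge\ell_\nu$ at all nodes in this interval. Outside it, $G(s)\ge\eta s^2\ge\ell_\nu(s)$ for large $\nu$, since the coefficients of $\ell_\nu$ tend to zero.

Let $Q_\nu$ be the quadratic form with $Q_\nu(u+sv)=Q(u+sv)+\ell_\nu(s)$ for all $s$. Then $Q_\nu(v)=Q(v)$ and $Q_\nu\to Q$. For large $\nu$, it is positive definite and at most $h_K^2$ in every grid direction, with equality at $w_0$ and $w_1$. So $Q_\nu\in\cQ(K_\nu)$. The points $p_r=w_r/h_K(w_r)$, $r=0,1$, lie on the boundary of the ellipse $\{Q_\nu\le1\}\supset K_\nu^\circ$, and hence are consecutive vertices of $K_\nu^\circ$. Their interval $I$ contains $1$ and $\kappa=Q_\nu(p_0,p_1)$. By \eqref{eq:def} and \eqref{eq:angle}, their contact weight is at least
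\[
\frac{2(1-\kappa)}{\det(p_0,p_1)}\ge\frac{1-\kappa^2}{\det(p_0,p_1)}=\det Q_\nu\,\frac{\sin(\pi/\nu)}{h_K(w_0)h_K(w_1)} .
\]
Multiply by $\nu/\pi$, let $\nu\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The measures $C_{K_\nu}$ have masses $V(K_\nu)\to V(K)$. Let $C_K$ be the weak limit of a subsequence. Since $h_{K_\nu}\to h_K$ uniformly and $V_{K_\nu}\to V_K$ weakly, Proposition \ref{prop:polygon} gives \eqref{eq:main} and (i).

Every point in the support of $C_K$ is a limit of points in the supports of the $C_{K_\nu}$ along this subsequence. Crossing is an open condition, and the forms in $\cQ(K_\nu)$ are uniformly bounded. This gives (ii).

Let $g\ge0$ be continuous on $\P\times\P$. For $u\in[w_0,w_1)$ put $g_\nu(u)=\frac12\big(g(w_0,w_1)+g(w_1,w_0)\big)$. Keeping only the pairs of consecutive grid directions, we obtain
\[
\int g\,dC_{K_\nu}\ge\frac12\int_{S^1}g_\nu(u)\rho_\nu(u)\,du .
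\]
Fatou's lemma and Lemma \ref{lem:diagonal} give $\int g\,dC_K\ge\int g(u,u)\,dA_K(u)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Subtract from $C_K$ the diagonal image of $A_K$. By (i) and (iii), what remains is a nonnegative measure with both marginals equal to $V_K-A_K$. Jensen's inequality bounds its contribution to the integral in \eqref{eq:main} from below by the exponential term. The diagonal image of $A_K$ contributes $\frac12\int_{S^1}D_K\,h_L^{-2}\,du$, which is the integral over $L^\circ$ in polar coordinates. For $L=K$ both sides equal $V(K)$, and both are homogeneous of degree $-2$ in $L$.
\end{proof}

\begin{remark}\label{rem:sector}
Let $\Gamma\subset S^1$ be a closed arc of length $\gamma\in(0,\pi)$ with endpoints $u$ and $v$, and let $K=\{x:|\langle x,w\rangle|\le1\text{ for all }w\in\Gamma\}$. Then $V_K$ is half of arc length on $\pm\Gamma$, plus four equal atoms at $\pm u,\pm v$ of total mass $2\cot(\gamma/2)$. Since $K$ contains the unit disc and $A_K\le V_K$, the measure $A_K$ is the continuous part of $V_K$. Corollary \ref{cor:explicit} gives the sharp inequality
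\[
V(L)\Big(\int_\Gamma\frac{dw}{h_L(w)^2}+\frac{2\cot(\gamma/2)}{h_L(u)h_L(v)}\Big)\le\Big(\gamma+2\cot\frac\gamma2\Big)^2,\qquad L\in\Ke^2 .
\]
Letting $\gamma\to\pi$ recovers \eqref{eq:BS}.
\end{remark}

We turn to Orlicz moments.

\begin{proof}[Proof of Theorem \ref{thm:functional}]
Let $\sigma$ be the measure $2r\,dr\,d\tau\,dC_K(u,v)$. The distribution of $r$ under $\sigma$ is $2V(K)r\,dr$, and so is the distribution of $\|x\|_K$ under Lebesgue measure. Put
\[
\Omega(\rho)=2V(K)\int_0^\rho\varpi(r)r\,dr .
\]
Since $\varpi$ is nonincreasing, in either space a set of measure at most $V(K)\rho^2$ has weighted measure at most $\Omega(\rho)$. Also, $t\mapsto\Omega(e^t)$ is the integral of a log-concave function over $(-\infty,t]$, so it is log-concave. That is,
\begin{equation}\label{eq:Omega}
\Omega(\rho_1)\Omega(\rho_2)\le\Omega(\sqrt{\rho_1\rho_2})^2 .
\end{equation}

Let $L_s=\{\phi\le s\}$ and define
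\[
F(s)=e^{-s}\int_{L_s}\omega\,dx,\qquad G(t)=e^{-t}\int_{\{\Phi\le t\}}\varpi(r)\,d\sigma,\qquad H(z)=e^{-z}\,\Omega\big(\sqrt{2\max\{z,0\}}\big).
\]
By the layer-cake formula, their integrals over $\R$ are $\VO(f)$, $\VO^{\,\circ}(f)$ and $\VO(e^{-\|\cdot\|_K^2/2})$. By the Pr\'ekopa-Leindler inequality, it suffices to show that $F(s)G(t)\le H(\frac{s+t}2)^2$.

We may assume $V(L_s)>0$, so that $L_s\in\Ke^2$. Write $V(L_s)=V(K)\rho^2$ and $l=h_{L_s}/h_K$. Since $\phi^*\ge h_{L_s}-s$,
\[
\{\Phi\le t\}\subset\big\{r\big((1-\tau)l(u)+\tau l(v)\big)\le s+t\big\}.
\]
If $s+t\le0$, this gives $G(t)=0$. Otherwise, \eqref{eq:main} yields
\begin{align*}
\sigma(\{\Phi\le t\})&\le(s+t)^2\int_{\P\times\P}\int_0^1\frac{d\tau\,dC_K(u,v)}{((1-\tau)l(u)+\tau l(v))^2}\\
&=(s+t)^2\int_{\P\times\P}\frac{dC_K(u,v)}{l(u)l(v)}\le V(K)\Big(\frac{s+t}{\rho}\Big)^2 .
\end{align*}
Hence $F(s)G(t)\le e^{-s-t}\,\Omega(\rho)\,\Omega((s+t)/\rho)$, and \eqref{eq:Omega} completes the proof of the inequality.

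If $\phi=\|\cdot\|_K^2/2$, then $\phi^*=h_K^2/2$ and $\Phi=r^2/2$, so $\VO^{\,\circ}(f)=\VO(f)$ and equality holds. Adding a constant to $\phi$ does not change the product.
\end{proof}

\section{The Minkowski problem for contact weights}

In this section we prove Theorem \ref{thm:minkowski}. The conditions are necessary by Lemma \ref{lem:tree} and the observation following \eqref{eq:sines}. For $N=2$ the only weight is $c_{12}=4/\lambda_{12}$, and the theorem is clear. From now on let $N\ge3$, and let $(c_e)$ satisfy the conditions.

Put $\mathcal E=\{e:c_e>0\}$. Write $(p,q)\preceq(i,j)$ if $i\le p<q\le j$. For $e\in\mathcal E$ other than the root, let $\hat e$ be the smallest member of $\mathcal E$ strictly above $e$. It exists because no two members of $\mathcal E$ cross. Consider the open simplex
\[
\Delta=\Big\{(\delta_e)_{e\in\mathcal E}:\ \delta_e>0,\ \sum_{e\in\mathcal E}\delta_e=\pi\Big\}.
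\]
For $\delta\in\Delta$ and any pair $e$, set
\[
\beta_e=\sum_{g\in\mathcal E,\ g\preceq e}\delta_g,\qquad
\alpha_e=\sum_{g\in\mathcal E,\ g\preceq e,\ g\ne e}\delta_g,\qquad m_e=\cos\alpha_e-\cos\beta_e .
\]
On any tree $\cT\supset\mathcal E$, this parametrizes the angle structures with $m_e>0$ exactly for $e\in\mathcal E$. We maximize
\[
J(\delta)=\sum_{e\in\mathcal E}c_e\log m_e .
\]

\begin{lemma}\label{lem:max}
There is exactly one $\delta\in\Delta$ such that
\begin{equation}\label{eq:EL}
\frac{c_e\sin\beta_e}{m_e}=\frac{c_{\hat e}\sin\alpha_{\hat e}}{m_{\hat e}}\qquad\text{for all }e\in\mathcal E\text{ other than the root.}
\end{equation}
\end{lemma}

\begin{proof}
The map $\delta\mapsto(\alpha_e,\beta_e)_{e\in\mathcal E}$ is linear and injective, so $J$ is strictly concave by Lemma \ref{lem:concave}. Since $m_e\le\delta_e$, it tends to $-\infty$ at the boundary of $\Delta$. Thus $J$ has exactly one critical point. Increasing $\delta_e$ and decreasing $\delta_{\hat e}$ at unit rate increases $\beta_e$ and $\alpha_{\hat e}$ at unit rate, and leaves the other angles occurring in $J$ unchanged. These directions span the tangent space of $\Delta$, and the derivative of $J$ along them is the difference of the two sides of \eqref{eq:EL}.
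\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minkowski}]
\emph{Existence.} Choose a tree $\cT\supset\mathcal E$, and give it the angle structure of Lemma \ref{lem:max}. Since the root and the leaves belong to $\mathcal E$, we have $0<\alpha_e<\pi$ for inner $e$, and $0<\beta_e<\pi$ for $e$ other than the root.

For inner $e\in\mathcal E$ put $d_e=c_e\sin\alpha_e/(2m_e)$. For $e\in\cT\setminus\mathcal E$ put $d_e=d_g$, where $g$ is the nearest ancestor of $e$ in $\mathcal E$. Define
\[
\lambda_e=\frac{2m_e}{c_e}\quad(e\in\mathcal E),\qquad\lambda_e=\frac{\sin\beta_e}{d_e}\quad(e\in\cT\setminus\mathcal E).
\]
By \eqref{eq:EL}, and because $\alpha_e=\beta_e$ outside $\mathcal E$, every inner $e$ satisfies
\begin{equation}\label{eq:sines2}
\frac{\sin\alpha_e}{\lambda_e}=\frac{\sin\beta_{e'}}{\lambda_{e'}}=\frac{\sin\beta_{e''}}{\lambda_{e''}}=d_e .
\end{equation}
Choose $a_1,a_N$ with $\det(a_1,a_N)=\lambda_{1N}$. Descending through $\cT$, set $a_k=(\lambda_{kj}a_i+\lambda_{ik}a_j)/\lambda_{ij}$. Then $a_1,\dots,a_N$ have distinct directions, they are in counterclockwise order, and $\det(a_i,a_j)=\lambda_{ij}$ for all $(i,j)\in\cT$.

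For inner $e$, let $Q_e$ be the positive definite form for which $a_i$ and $a_j$ are unit vectors at angle $\alpha_e$. By \eqref{eq:sines2},
\[
a_k=\frac{\sin\beta_{e''}\,a_i+\sin\beta_{e'}\,a_j}{\sin\alpha_e}.
\]
So $a_k$ is the $Q_e$-unit vector at angle $\beta_{e'}$ from $a_i$ and at angle $\beta_{e''}$ from $a_j$.

We claim that $Q_e(a_p)\le1$ for all $p$. Let $g=(r,s)$ be an inner child of $e$. The form $Q_g-Q_e$ vanishes at $a_r$ and $a_s$, and $(Q_g-Q_e)(a_r,a_s)=m_g\ge0$. It is therefore nonnegative at $a_p$ for $r<p<s$, and nonpositive at the other $a_p$. It follows that $Q_e(a_p)$ does not decrease along the shortest chain of adjacent triangles from a given triangle to one with vertex $p$. At the end of the chain its value is $1$, which proves the claim.

Each $a_p$ thus lies on the boundary of an ellipse $\{Q_e\le1\}$ that contains all the points $\pm a_1,\dots,\pm a_N$. So these $2N$ points are the vertices of their convex hull. Let $K$ be its polar body. Our angle structure is adapted to $K$, and \eqref{eq:weights} shows that the contact weights of $K$ are the given numbers.

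\emph{Uniqueness.} Let $K$ be any solution, with a tree $\cT$ and an adapted structure. By \eqref{eq:weights}, $\cT\supset\mathcal E$ and the structure comes from some $\delta\in\Delta$. If $e\in\cT\setminus\mathcal E$, then $m_e=0$, so $Q_e$ equals the form of the parent of $e$. Hence, for $e\in\mathcal E$ other than the root, the form of the parent of $e$ is $Q_{\hat e}$. By \eqref{eq:sines} and \eqref{eq:weights}, both sides of \eqref{eq:EL} equal $2\sqrt{\det Q_{\hat e}}$. Thus $\delta$ is the point of Lemma \ref{lem:max}.

In particular $\det(a_1,a_N)=2m_{1N}/c_{1N}$ is determined by the data, so we may fix $a_1$ and $a_N$ by an element of $\mathrm{SL}(2)$. Suppose that $g=(i,j)\in\mathcal E$ is inner and that $a_i,a_j$ are known. Then $\alpha_g$ determines $Q_g$. The pairs $e\in\mathcal E$ with $\hat e=g$ form a chain $(i,k_1),(k_1,k_2),\dots,(k_r,j)$. The vectors $a_i,a_{k_1},\dots,a_{k_r},a_j$ are $Q_g$-unit vectors whose successive $Q_g$-angles are the numbers $\beta_e$, so they are all known. Descending through $\mathcal E$ determines every $a_p$.
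\end{proof}

\end{document}
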